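\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothings of Fano varieties in arbitrary characteristic]{Smoothings of normal crossing Fano varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D15, 14J45, 14G17.}

\begin{abstract}
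This paper extends Tziolas' smoothing criteria for a normal crossing Fano variety $X$ to arbitrary ground fields and to mixed characteristic. Suppose that the characteristic is zero, or that $\dim X\le 3$, or that one minimal stratum of $X$ is Frobenius split. Then $X$ deforms with regular total space over a given complete regular local ring of dimension $d$ if and only if $T^1_X$ is generated by $d$ global sections. Some hypothesis is needed: in every positive characteristic we construct a Fano variety with two components and trivial $T^1_X$ which has no smoothing at all.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the smoothing problem for a normal crossing Fano variety $X$ over an arbitrary field $k$. Let $R$ be a discrete valuation ring with residue field $k$, possibly of mixed characteristic. We call $X$ \emph{smoothable over $R$} if it is the closed fiber of a flat projective $R$-scheme $\XX$ with smooth generic fiber. We call it \emph{totally smoothable over $R$} if $\XX$ can also be chosen regular. For $R=\mathbb{Z}_p$, the problem is to decide which normal crossing Fano varieties over $\mathbb{F}_p$ are reductions of $p$-adic Fano manifolds.

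Let $D$ be the singular locus of $X$. The sheaf $T^1_X=\mathcal{E}xt^1(\Omega_X,\OO_X)$ is a line bundle on $D$. Following Friedman~\cite{Fr83}, $X$ is called $d$-semistable if this line bundle is trivial. For $k$ algebraically closed of characteristic zero, Tziolas~\cite{Tz15} proved that $X$ is totally smoothable exactly when it is $d$-semistable. He also proved that $X$ is smoothable if $T^1_X$ is globally generated and either $H^1(T^1_X)=0$ or $X$ has only double points. He pointed out that the characteristic enters his proof in an essential way, through the Akizuki--Kodaira--Nakano theorem.

Shentu~\cite{Sh16} later treated products of normal crossing singularities. Felten, Filip and Ruddat~\cite{FFR21} removed the condition $H^1(T^1_X)=0$ for complex varieties, Fano or not, with an anticanonical divisor transversal to the strata; see also~\cite{Fe25}. These smoothing theorems are in characteristic zero. In characteristic $p$, the closest work known to us is that of Nakkajima and Yobuko~\cite{NY21} on vanishing and lifting for log smooth varieties with Frobenius splitting properties. It concerns the $d$-semistable case, and the Deligne--Illusie method used there gives the full Akizuki--Kodaira--Nakano theorem only in dimension at most $p$.

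The contents of the paper are the following.

In section 3 we study Frobenius splittings. A \emph{minimal stratum} of $X_{\bar k}$ is one that contains no smaller stratum (see section 2). It is a smooth Fano variety. We show that if one minimal stratum is Frobenius split, then so are all the strata. This allows us to use Petrov's vanishing theorem~\cite{Pe25}, which puts no bound on the dimension.

In section 4 we filter $T_X$ and $T^1_X$ by sheaves on the strata. We deduce that $H^2(T_X)=0$, and that $H^1(T^1_X)=0$ when $T^1_X$ is nef. For threefolds we remove the splitting hypothesis by means of extremal contractions.

In section 5 we prove the main result. A section of $T^1_X$ is called \emph{transversal} if its zero scheme on every stratum of $X_{\bar k}$ lying over $D$ is a smooth divisor, possibly empty.

\begin{theorem}\label{main}
Let $X$ be a normal crossing Fano variety over a field $k$. Suppose that at least one of the following holds:
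\begin{itemize}
\item[(a)] $k$ has characteristic zero;
\item[(b)] $\dim X\le 3$;
\item[(c)] $k$ has characteristic $p>0$ and some minimal stratum of $X_{\bar k}$ is Frobenius split.
\end{itemize}
Let $R$ be any complete discrete valuation ring with residue field $k$. Then:
\begin{enumerate}
\item $X$ is totally smoothable over $R$ if and only if $T^1_X\cong\OO_D$.
\item If $T^1_X$ is globally generated and the fraction field of $R$ has characteristic zero, then $X$ is smoothable over $R$.
\item If $T^1_X$ is nef and has a transversal section, then $X$ is smoothable over $R$.
\item Let $\Lambda$ be a complete regular local ring of dimension $d$ with residue field $k$. Then $X$ is the closed fiber of a regular, flat and projective $\Lambda$-scheme if and only if $T^1_X$ is generated by $d$ global sections.
\end{enumerate}
\end{theorem}

Case (a) with $R=k[[t]]$ contains the theorem of Tziolas, and it needs neither a cohomological hypothesis nor an anticanonical divisor. Condition (c) is often automatic. If $n=\dim X$, it holds for every $p$ when $X$ has a point with at least $n$ branches. It holds for $p>5$ when $X$ has a point with at least $n-1$ branches (Corollary~\ref{auto}).

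One would like to drop (a), (b) and (c) altogether. In section 6 we show that this is impossible for every $p$.

\begin{theorem}\label{counter}
Let $k$ be algebraically closed of characteristic $p>0$. There is a normal crossing Fano variety $X$ over $k$ with two smooth components, with $T^1_X\cong\OO_D$ and $H^1(T^1_X)=0$, which is not smoothable over any discrete valuation ring with residue field $k$. Its dimension is $2p+1$ if $p$ is odd, and $9$ if $p=2$.
\end{theorem}

This variety satisfies all three of Tziolas' conditions. Hence each of his criteria is false in characteristic $p$ without a further hypothesis. The same construction shows that, even for complex threefolds, ampleness of $\omega_X^{-1}$ cannot be weakened to nefness.

Two questions are left open. We do not know the least dimension of a counterexample in characteristic $p$; by Theorem~\ref{main} it is at least $4$. We also do not know whether part (2) holds when $R$ has characteristic $p$.

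\section{Terminology-Notation}

A \emph{normal crossing variety} of dimension $n$ over $k$ is a geometrically connected scheme $X$ of finite type with an \'etale cover by \emph{charts}, that is, by schemes \'etale over
\begin{equation}\label{model}
\Spec k[x_0,\dots,x_n]/(x_0\cdots x_l)
\end{equation}
for varying $l$. It is \emph{Fano} if it is projective and $\omega_X^{-1}$ is ample. The components of $X$ need not be smooth, and the branches need not be defined over $k$.

Until the end of section 3, $k$ is algebraically closed. Let $X_{[r]}$ be the reduced locus of points with at least $r+1$ branches, so that $X_{[0]}=X$ and $X_{[1]}=D$. Its normalization is smooth of dimension $n-r$. A connected component $S$ of this normalization is a \emph{stratum} of codimension $r$, and $\pi_S\colon S\to X$ denotes the natural finite map.

The reduced preimage $\partial S$ of $X_{[r+1]}$ is a normal crossing divisor on $S$. The stratum is \emph{minimal} if $\partial S=\emptyset$, and then $\pi_S$ is a closed embedding. Taking residues identifies $\pi_S^*\omega_X$ with $\omega_S(\partial S)$ locally, up to a sign. Hence $-(K_S+\partial S)$ is ample if $X$ is Fano.

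A variety $V$ in characteristic $p$ is \emph{Frobenius split} if $\OO_V\to F_*\OO_V$ splits as a map of $\OO_V$-modules. It is equivalent to ask this for one, or for all, of the iterates $F^e$ with $e\geq 1$. The property passes to \'etale covers, and it holds for toric varieties~\cite{BK05}. Projective bundles parametrize quotients.

We will use the following three theorems.

\begin{theorem}\label{AKN}
Let $V$ be a smooth projective variety and $\mathcal{L}$ an ample line bundle. Then $H^b(V,\Omega^a_V\otimes\mathcal{L}^{-1})=0$ for $a+b<\dim V$ in each of the following cases:
\begin{enumerate}
\item the characteristic is zero~\cite{AN54};
\item $V$ is Frobenius split (Petrov~\cite{Pe25});
\item $V$ is a del Pezzo surface (by~\cite{DI87}, since $V$ lifts to the Witt vectors) or a Fano threefold (Kawakami--Tanaka~\cite{KT}).
\end{enumerate}
\end{theorem}

Suppose that $V$ is as in Theorem~\ref{AKN}, $B$ is a divisor with $-(K_V+B)$ ample, and $L$ is a nef line bundle. Serre duality gives
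\begin{equation}\label{van}
H^2(V,T_V(-B))=0,\qquad H^1(V,L(-B))=0 .
\end{equation}

\begin{theorem}[Hara {\cite[Example 5.5]{Ha98}}]\label{hara}
A smooth del Pezzo surface $V$ in characteristic $p$ is Frobenius split if $p>5$ or $K_V^2\ge 4$.
\end{theorem}

\begin{theorem}[Koll\'ar~\cite{Ko91}, see also {\cite[Section 3]{Ta23}}]\label{rays}
Let $V$ be a smooth projective threefold. Consider an extremal ray all of whose curves $C$ satisfy $-K_V\cdot C\ge 2$, and on which $K_V$ is negative. Its contraction $\varphi\colon V\to Y$ exists and is one of the following:
\begin{enumerate}
\item the blow-up of a point of a smooth threefold;
\item a $\PP^1$-bundle over a smooth surface;
\item a fibration over a smooth curve whose fibers are integral quadrics in $\PP^3$;
\item a $\PP^2$-bundle over a smooth curve;
\item the map to a point, in which case $V$ is Fano.
\end{enumerate}
\end{theorem}

\section{Frobenius splittings}

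In this section $k$ has characteristic $p>0$. The first lemma is a form of $F$-adjunction, compare~\cite{Sc09}. We include the short proof because our divisors need not have smooth components.

\begin{lemma}\label{adj}
Let $V$ be a smooth connected projective variety and $B$ a normal crossing divisor with $-(K_V+B)$ ample. Let $W\subset V$ be a nonempty closed subvariety which, near each of its points, is the intersection of all the branches of $B$. If $W$ is Frobenius split, then so is $V$.
\end{lemma}

\begin{proof}
Let $q=p^e$. Maps $F^e_*\OO_V\to\OO_V$ correspond to sections of $\omega_V^{1-q}$ \cite[Section 1.3]{BK05}. In local coordinates $y_i$, the section $g\,(dy)^{1-q}$ gives the map $u\mapsto\Tr_V(gu)$. Here $\Tr_V$ sends $\prod y_i^{a_i}$ to $\prod y_i^{(a_i+1)/q-1}$ if all these exponents are integers, and to $0$ otherwise.

Choose coordinates in which $B=(y_1\cdots y_c=0)$ and $W=(y_1=\dots=y_c=0)$. Sections of the subsheaf $\omega_V(B)^{1-q}$ have the form $(y_1\cdots y_c)^{q-1}g\,(dy)^{1-q}$, and the formula for the trace shows that
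\begin{equation}\label{trace}
\Tr_V\big((y_1\cdots y_c)^{q-1}g\big)\big|_W=\Tr_W(g|_W).
\end{equation}
Since $(-1)^{q-1}=1$ in $k$, the residue gives a global isomorphism $\omega_V(B)^{1-q}|_W\cong\omega_W^{1-q}$.

Take a section of $\omega_W^{1-q}$ which splits $F^e$. For $e\gg0$ it extends to a section of $\omega_V(B)^{1-q}$, by Serre vanishing. By~\eqref{trace}, the resulting map $F^e_*\OO_V\to\OO_V$ sends $1$ to a global function which equals $1$ on $W$. That function is $1$, so the map is a splitting.
\end{proof}

In characteristic zero, all strata of a simple normal crossing Fano variety pass through a single minimal one; see~\cite{Fuj14}. The proof uses vanishing theorems, so here this property has to be obtained together with the splittings.

\begin{proposition}\label{strata}
Let $X$ be a normal crossing Fano variety with a Frobenius split minimal stratum $W$. Then every stratum of $X$ is Frobenius split, and its image contains $W$.
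\end{proposition}

\begin{proof}
Call a stratum \emph{good} if its image contains $W$. Let $S$ be good. A connected component of $\pi_S^{-1}(W)$ is finite \'etale over $W$, hence Frobenius split. Locally it is the intersection of all the branches of $\partial S$. By Lemma~\ref{adj}, $S$ is Frobenius split. Then $H^1(S,\OO_S(-\partial S))=0$ by~\eqref{van}, so $\partial S$ is connected or empty.

\textit{Claim.} If $S$ is good, then every stratum $S'$ whose image meets $\pi_S(S)$ is good.

We use induction on $\dim S$. Let $P$ be a common point of the two images. If $P\notin\pi_S(\partial S)$, then $\pi_S(S)$ is the intersection of all the branches of $X$ at $P$. So the image of $S'$ contains that of $S$, and $S'$ is good. This covers the case $S=W$.

Suppose that $P\in\pi_S(\partial S)$. The set $\pi_S(\partial S)$ is connected and contains $W$. It is a union of images of strata of dimension $\dim S-1$, so one of these strata is good. By induction and connectedness all of them are good. One of them passes through $P$, so $S'$ is good, again by induction. This proves the claim.

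Since $X$ is connected, the claim shows that all strata of codimension zero are good, and then that all strata are good.
\end{proof}

\begin{corollary}\label{auto}
Let $X$ be a normal crossing Fano variety of dimension $n$. Suppose that $X$ has a point with at least $n$ branches, or that $p>5$ and $X$ has a point with at least $n-1$ branches. Then all strata of $X$ are Frobenius split.
\end{corollary}

\begin{proof}
A stratum of least dimension is minimal. It is a point or $\PP^1$, or else a del Pezzo surface with $p>5$. Apply Theorem~\ref{hara} and Proposition~\ref{strata}.
\end{proof}

\section{Obstructions}

As in~\cite{Tz15}, the spaces to be controlled are $H^2(T_X)$ and $H^1(T^1_X)$, and we reduce to vanishing theorems on the strata. We use a filtration in place of the resolutions of~\cite{Fr83,Tz15}, because it treats both spaces at once. In the next two statements $k$ is algebraically closed.

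\begin{lemma}\label{filtration}
Let $X$ be a normal crossing variety and $I_r$ the ideal sheaf of $X_{[r]}$. Let $\mathcal{F}_r\subset T_X$ be the sheaf of derivations with values in $I_r$. Restriction to the strata gives isomorphisms
\[
I_{r+1}/I_r\cong\bigoplus_S\pi_{S*}\OO_S(-\partial S),\qquad
\mathcal{F}_{r+1}/\mathcal{F}_r\cong\bigoplus_S\pi_{S*}T_S(-\partial S),
\]
where $S$ runs over the strata of codimension $r$.
\end{lemma}

\begin{proof}
We may work on the model~\eqref{model}. Applying a derivation $\theta$ to $x_0\cdots x_l=0$ gives $\theta(x_i)\in(x_i)$ for $i\le l$, and there is no other condition on the $\theta(x_j)$. In particular $\theta$ restricts to every stratum, so the maps are defined.

For a monomial $x^a$ put $Z(a)=\{i\le l: a_i=0\}$. The $x^a$ with $Z(a)\ne\emptyset$ form a $k$-basis of $\OO_X$. The $x^a\partial_j$ with $Z(a)\neq\emptyset$ and $j\notin Z(a)$ form a $k$-basis of $T_X$.

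The strata of codimension $r$ are the spaces $S_Z=(x_i=0,\ i\in Z)$ with $Z\subset\{0,\dots,l\}$ and $|Z|=r+1$. The monomial $x^a$ is nonzero on $S_Z$ exactly when $Z\subset Z(a)$. So $I_r$ and $\mathcal{F}_r$ are spanned by the basis elements with $|Z(a)|\le r$, and the two quotients have as bases the elements with $|Z(a)|=r+1$. Those with $Z(a)=Z$ restrict to bases of $\OO_{S_Z}(-\partial S_Z)$ and $T_{S_Z}(-\partial S_Z)$. They restrict to zero on the other strata of codimension $r$.
\end{proof}

\begin{proposition}\label{threefold}
Let $V$ be a smooth projective threefold in characteristic $p>0$. Let $B$ be a smooth divisor, possibly empty or disconnected, such that $A=-(K_V+B)$ is ample. Then $H^2(V,T_V(-B))=0$.
\end{proposition}

\begin{proof}
We use induction on the Picard number. If $V$ is Fano we apply~\eqref{van}, so assume that it is not. Then $B\ne0$, and the components of $B$ are del Pezzo surfaces.

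The divisor $B=-K_V-A$ is positive on some curve, and it is nonpositive on the part of the cone of curves where $K_V\ge0$. By the cone theorem it is positive on some $K_V$-negative extremal ray. Every curve $C$ in this ray has $-K_V\cdot C=A\cdot C+B\cdot C\ge2$. Let $\varphi\colon V\to Y$ be the contraction in Theorem~\ref{rays}.

If $Y$ is a curve, it is dominated by a component of $B$, so $Y=\PP^1$. In case (4), $V$ is therefore toric and~\eqref{van} applies. Case (5) has been excluded. In the other three cases a line $\ell$ in a fiber has $-K_V\cdot\ell=2$, so $A\cdot\ell=B\cdot\ell=1$.

\textbf{Case 1.} Let $E\cong\PP^2$ be the exceptional divisor. It is not a component of the smooth divisor $B$, because $B\cdot\ell>0$. Thus $B=\varphi^*B'-E$, where $B'=\varphi(B)$ is smooth. The divisor $-(K_Y+B')$ pulls back to $A+E$, which is trivial on $E$, and it is ample by Nakai's criterion. Tensor the sequence
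\[
0\to T_V\to\varphi^*T_Y\to T_{\PP^2}(-1)\to0
\]
with $\OO_V(-B)$. The sheaf $T_{\PP^2}(-2)$ has no cohomology, and $R\varphi_*\OO_V(E)=\OO_Y$. So $H^2(T_V(-B))=H^2(T_Y(-B'))$, which vanishes by induction.

\textbf{Case 2.} Here $V=\PP(\mathcal{E})$, where $\mathcal{E}=\varphi_*\OO_V(A)$ is ample. The sheaf $\varphi^*T_Y(-B)$ has no cohomology, and $T_{V/Y}(-B)=\OO_V(A+\varphi^*K_Y)$. Hence
\[
H^2(T_V(-B))=H^2(Y,\omega_Y\otimes\mathcal{E})=H^0(Y,\mathcal{E}^\vee)^\vee=0 .
\]

\textbf{Case 3.} Write $\mathcal{E}=\varphi_*\OO_V(A)=\bigoplus_{i=0}^3\OO_{\PP^1}(a_i)$, with $a_0$ the smallest degree, and put $e=\sum a_i$. Let $\xi$ be the tautological class and $f$ the fiber class on $Q=\PP(\mathcal{E})$. Then $V$ is a divisor in $Q$ of class $2\xi+bf$ for some $b$, and $A=\xi|_V$. Adjunction gives $B\sim(\xi+(2-e-b)f)|_V$, whence
\[
A^3=2e+b>0,\qquad K_B^2=A^2\cdot B=4-b .
\]
Since $B\cdot\ell=1$, exactly one component of $B$ dominates $\PP^1$. Any other component would be a fiber and would meet it, so $B$ is irreducible. If $b\le0$, then $B$ is Frobenius split by Theorem~\ref{hara}. So is $V$ by Lemma~\ref{adj}, and~\eqref{van} applies.

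Assume that $b>0$. By duality we have to show that $H^1(\Omega_V(-\xi))=0$. Consider
\[
0\to\OO_V(-V-\xi)\to\Omega_Q(-\xi)|_V\to\Omega_V(-\xi)\to0 .
\]
All direct images of $\Omega_Q(-\xi)$ and of $\OO_Q(-V-\xi)$ on $\PP^1$ vanish, and $\Omega_Q(-V-\xi)$ has only a third direct image. It follows that $H^1(\Omega_Q(-\xi)|_V)=0$, and that $H^1(\Omega_V(-\xi))$ embeds in
\[
H^2(\OO_V(-V-\xi))=H^3(\OO_Q(-2V-\xi))=H^1(\PP^1,\mathcal{E}(e+2b-2))^\vee .
\]
This space is zero if $a_0+e+2b>0$. The inequality is clear when $a_0>0$. When $a_0\le0$, the section of $Q$ of $\xi$-degree $a_0$ is not contained in $V$, since $A$ is ample. Hence $2a_0+b\ge0$. Together with $2e+b>0$, this gives $a_0+e+2b>b>0$.
\end{proof}

\begin{theorem}\label{obstr}
Let $X$ be a normal crossing Fano variety over a field, satisfying (a), (b) or (c) of Theorem~\ref{main}. Then $H^2(X,T_X)=0$, and $H^1(D,L)=0$ for every nef line bundle $L$ on $D$.
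\end{theorem}

\begin{corollary}\label{unobstructed}
For such $X$, the map $\Ext^1(\Omega_X,\OO_X)\to H^0(T^1_X)$ is onto. If $T^1_X$ is nef, then $\Ext^2(\Omega_X,\OO_X)=0$, so that $X$ is unobstructed in equal and in mixed characteristic.
\end{corollary}

\begin{proof}
Since $X$ is a generically smooth local complete intersection, its cotangent complex is $\Omega_X$, and $\mathcal{E}xt^i(\Omega_X,\OO_X)=0$ for $i\ge2$. Both assertions follow from Theorem~\ref{obstr} and the local-to-global spectral sequence. For the obstruction theory see~\cite[III.2]{Il71}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstr}]
We may assume that $k$ is algebraically closed. By Lemma~\ref{filtration}, it suffices to show that $H^2(T_S(-\partial S))=0$ for every stratum $S$, and that $H^1(\pi_S^*L(-\partial S))=0$ for every stratum of positive codimension. In case (a) this is~\eqref{van}. In case (c) it is~\eqref{van} together with Proposition~\ref{strata}.

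Suppose that only (b) holds. By Corollary~\ref{auto}, there are no strata of dimension at most one. So every stratum is a del Pezzo surface, to which~\eqref{van} applies, or a threefold of codimension zero with smooth boundary, to which Proposition~\ref{threefold} applies.
\end{proof}

\begin{remark}
In characteristic zero the vanishing of $H^2(T_X)$ is due to Tziolas~\cite{Tz15}, and that of $H^1(D,L)$ is a special case of Fujino's theorem~\cite[Theorem 1.14]{Fu14}.
\end{remark}

\section{Smoothings of Fanos}

Let $(\Lambda,\mm)$ be a complete regular local ring with residue field $k$ and regular parameters $t_1,\dots,t_d$. The ring $\Lambda/\mm^2$ need not be a $k$-algebra, so $X$ has no product deformation over it. We first find a substitute.

\begin{proposition}\label{first}
Let $X$ be a normal crossing variety with $H^2(T_X)=0$. Every flat lifting of $X$ to $\Lambda/\mm^2$ determines sections $s_1,\dots,s_d$ of $T^1_X$ such that, locally in each chart, the lifting has an equation
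\[
x_0\cdots x_l=t_1f_1+\dots+t_df_d
\]
with $f_i$ representing $s_i$. Every $d$-tuple of sections occurs.
\end{proposition}

\begin{proof}
Each chart has a standard lifting, given by $x_0\cdots x_l=0$ over $\Lambda/\mm^2$. At a point of the overlap of two charts, the two sets of equations of the branches differ by a permutation and by units. Lifting these units and the remaining coordinates shows that the two standard liftings are locally isomorphic.

The obstruction to gluing the standard liftings lies in $H^2(T_X)\otimes\mm/\mm^2=0$. So $X$ has a lifting which is locally standard. Every lifting differs from this one by an element $\sum\zeta_i\otimes t_i$ of $\Ext^1(\Omega_X,\OO_X)\otimes\mm/\mm^2$. Take $s_i$ to be the image of $\zeta_i$ in $H^0(T^1_X)$. The local equation is the usual description of this map for a hypersurface. The map is onto because $H^2(T_X)=0$.
\end{proof}

\begin{proposition}\label{local}
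Let $X$ be as in Proposition~\ref{first}. Let $\XX$ be a flat projective $\Lambda$-scheme with closed fiber $X$, and let $s_1,\dots,s_d$ be the sections determined by $\XX\otimes\Lambda/\mm^2$.
\begin{enumerate}
\item $\XX$ is regular if and only if $s_1,\dots,s_d$ generate $T^1_X$.
\item If $d=1$ and $s_1$ is transversal, then the generic fiber of $\XX$ is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
By properness it is enough to work near the closed points of $X$. Outside $D$ the family is smooth over $\Lambda$, so let $P\in D$. Choose a chart in which $x_0,\dots,x_l$ all vanish at $P$; then $l\geq1$. \'Etale locally at $P$, the scheme $\XX$ is a hypersurface in a smooth $\Lambda$-scheme with coordinates $x_0,\dots,x_n$, with an equation
\[
G=x_0\cdots x_l-\sum t_if_i ,
\]
where $f_i|_D$ represents $s_i$. The $t_i$ are part of a regular system of parameters of the ambient scheme at $P$, and $x_0\cdots x_l\in\mm_P^2$. Hence $G\notin\mm_P^2$ if and only if some $f_i$ is a unit at $P$. This proves (1).

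For (2), write $G=x_0\cdots x_l-tf$. If $f(P)\ne0$, then $x_0\partial_0G-G=t(f-x_0\partial_0f)$ is $t$ times a unit. If $f(P)=0$, transversality gives $j>l$ with $\partial_jf(P)\neq0$, and $\partial_jG$ is $t$ times a unit. In both cases $t$ vanishes on the nonsmooth locus of $\XX$ near $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{obstr}, the two propositions apply to $X$.

Suppose that $T^1_X$ is nef, as it is when it is globally generated, and let $s_1,\dots,s_d$ be any sections. Proposition~\ref{first} gives a lifting to $\Lambda/\mm^2$ with these sections. By Corollary~\ref{unobstructed} it extends successively to every $\Lambda/\mm^j$. The inverses of the relative dualizing sheaves form a compatible system of ample line bundles. By Grothendieck's existence theorem, the formal deformation comes from a flat projective $\Lambda$-scheme.

Now (4) follows from Proposition~\ref{local}(1), and (3) follows from Proposition~\ref{local}(2). The line bundle $T^1_X$ is generated by one section exactly when it is trivial, and such a section is transversal. So the two parts of Proposition~\ref{local} together give (1).

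For (2), suppose that $N$ sections generate $T^1_X$, and apply (4) to $\Lambda=R[[u_1,\dots,u_N]]$. The generic fiber of the resulting family is regular over a field of characteristic zero, hence smooth. So there is a nonzero $g\in\Lambda$ such that the family is smooth over the locus $g\neq0$. By Weierstrass preparation, applied to one variable at a time, there are $c_1,\dots,c_N$ in the maximal ideal of $R$ with $g(c_1,\dots,c_N)\ne0$. The base change $u_i\mapsto c_i$ is a smoothing of $X$ over $R$.
\end{proof}

\section{Examples}

In this section $k$ is algebraically closed. We obtain nonsmoothable $d$-semistable varieties by attaching a ruled component to a smooth variety, in the spirit of the surfaces of Persson and Pinkham~\cite{PP83}.

Let $M$ be a smooth projective variety, $D\subset M$ a smooth connected divisor with normal bundle $N$, and $\eta\in H^1(D,N)$. Complete the $N$-torsor with class $\eta$ to a $\PP^1$-bundle $\pi\colon P\to D$ by adding a section $D_\infty$. This section has normal bundle $N^{-1}$. Gluing $D_\infty$ to $D$ gives a normal crossing variety
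\[
X_\eta=M\cup_DP,\qquad T^1_{X_\eta}=N\otimes N^{-1}\cong\OO_D .
\]
Its anticanonical class restricts to $-(K_M+D)$ on $M$, and to $D_\infty+\pi^*(N-K_D)$ on $P$. The latter is the tautological class of a rank two bundle which is an extension of $\omega_D^{-1}$ by $N\otimes\omega_D^{-1}$. Hence, if $N$ is nef and $-(K_M+D)$ is ample (respectively nef), then $\omega_{X_\eta}^{-1}$ is ample (respectively nef).

Let $c\colon X_\eta\to M$ be the identity on $M$ and $\pi$ on $P$. The bundle $\omega_{X_\eta}^{-1}$ is always $c$-ample, so $X_\eta$ is projective.

\begin{proposition}\label{ruled}
Let $R$ be a discrete valuation ring with residue field $k$ and uniformizer $t$, and put $R_j=R/t^{j+1}$. Suppose that $X_\eta$ is smoothable over $R$. Then $M$ has a compatible system of flat liftings $M_j$ to the $R_j$ with the following property. For some $a\ge1$ there is a flat lifting $D'\subset M_{a-1}$ of $D$ whose obstruction to lifting to $M_a$ is $\lambda\eta$, with $\lambda\in k^*$.
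\end{proposition}

\begin{proof}
Let $X_j$ be the restriction of a smoothing to $R_j$.

\textbf{Step 1.} We find local equations for $X_j$. Let $U\subset M$ be a small affine open set on which $D$ has an equation $x$. Then
\[
c^{-1}(U)=(xv_0=0)\subset U\times\PP^1_{[v_0:v_1]},
\]
and $\omega_{X_\eta}^{-1}\cong\OO(1)$ there. It follows that $Rc_*\OO_{X_\eta}=\OO_M$ and $R^1c_*\omega_{X_\eta}^{-1}=0$. By induction on $j$, as in~\cite{Wa76}, the sheaves $c_*\OO_{X_j}$ define compatible flat liftings $M_j$ of $M$. For the same reason, $v_0$ and $v_1$ lift to generators of $c_*\omega_{X_j/R_j}^{-1}$ over $U$.

These lifts embed $X_j|_{c^{-1}(U)}$ in $M_j|_U\times\PP^1$, and they satisfy a relation
\[
x'v_0+hv_1=0,\qquad x'\equiv x,\quad h\equiv0\pmod t .
\]
The divisor with this equation contains the flat scheme $X_j|_{c^{-1}(U)}$ and has the same closed fiber, so the two are equal. The ideal $J=(x',h)$ is the first Fitting ideal of $c_*\omega_{X_j/R_j}^{-1}$. It is therefore defined globally on $M_j$, compatibly in $j$. The quotient $\OO_{M_j}/J$ is flat over $R_j$ exactly when $h\in(x')$ on every $U$.

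\textbf{Step 2.} We show that this flatness fails for some $j$. If it holds for $j$, then after a change of $v_0$ the equation of $X_j$ is $x'v_0=0$. The Jacobian ideal of $X_j/R_j$ is then contained in $(x',v_0)$, and so it does not contain $t^j$ along $D$. But the Jacobian ideal of a smoothing contains a power of $t$.

Let $a\ge1$ be the least index for which flatness fails, and let $D'\subset M_{a-1}$ be the flat subscheme defined by $J$.

\textbf{Step 3.} We compute the obstruction. Take a cover of $M$ by open sets $U_i$ as above. After changing $v_0$ by a multiple of $tv_1$, the equation of $X_a$ over $U_i$ becomes
\[
x_iv_0=t^ag_iv_1 .
\]
Here $x_i$ lifts an equation of $D'$, and some $g_i$ is not identically zero on $D$. On overlaps, $x_i=u_{ij}x_j+t^ab_{ij}$ with $u_{ij}$ a unit.

The local liftings of $D'$ are the divisors $x_i=t^a\gamma_i$ with $\gamma_i\in\OO_D$, and two of them agree when $\gamma_i=u_{ij}\gamma_j+b_{ij}$. These relations define the $N$-torsor $\mathcal{T}$ whose class is the obstruction.

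On the open set $P\setminus D_\infty$ of $X_\eta$, the function $w_i=v_1/v_0$ is an affine coordinate on the fibers of $\pi$. On the corresponding open set of $X_a$ we have $x_i=t^ag_iw_i$. Since $X_a$ is flat, this gives
\[
g_iw_i=u_{ij}\,g_jw_j+b_{ij}\qquad\text{on }P\setminus D_\infty .
\]
So the functions $g_iw_i$ define a map $P\setminus D_\infty\to\mathcal{T}$ over $D$ which is affine linear on the fibers. Its linear part is a nonzero endomorphism of $N$, that is, a constant $\lambda\in k^*$. Hence $\mathcal{T}$ has class $\lambda\eta$.
\end{proof}

Now let $k$ have characteristic $p$. Put $q=p$ if $p$ is odd, $q=4$ if $p=2$, and $m=q+2$. Let $G$ be the Grassmannian of rank two quotients of $k^m$. Let $E$ be its universal quotient bundle, with $\det E=\OO_G(1)$, and let $E^{(q)}$ be the pullback of $E$ by the $q$-th power Frobenius. Set
\[
M=\PP(E^{(q)}).
\]
Write $\xi$ for the tautological class of $M$ and $H$ for the pullback of $\OO_G(1)$. Then $\dim M=2q+1$, the class $\xi$ is nef, $A=\xi+H$ is very ample, and $-K_M=2A$. Moreover $H^i(\OO_M)=0$ for $i>0$.

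For odd $p$, this is Totaro's Fano variety violating Kodaira vanishing, and the nonvanishing in part (2) below is his~\cite{To19}. We give a proof that covers $p=2$ as well.

\begin{lemma}\label{totaro}
With this notation:
\begin{enumerate}
\item $\chi(M,\xi)<0$;
\item $H^1(M,A)\ne0$;
\item $H^1(M,T_M)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\ge b\ge0$. By Kempf's vanishing theorem and Weyl's formula~\cite[II.4.5, II.5.10]{Ja03}, the bundle $(\Sym^{a-b}E)(b)$ has no higher cohomology, and its space of sections has dimension
\[
s(a,b)=\frac{a-b+1}{m-1}\binom{a+m-1}{m-2}\binom{b+m-2}{m-2}.
\]
By the splitting principle, $[E^{(q)}]=[\Sym^qE]-[(\Sym^{q-2}E)(1)]$ in $K$-theory. Thus $\chi(\xi)=s(q,0)-s(q-1,1)$ and $\chi(A)=s(q+1,1)-s(q,2)$. We have
\[
\frac{s(q-1,1)}{s(q,0)}=\frac{q^2-1}{2q+1},\qquad
\frac{s(q,2)}{s(q+1,1)}=\frac{(q-1)(q+2)^2}{4(q+1)^2}.
\]
The first ratio exceeds $1$ for $q\ge3$, which proves (1).

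The second ratio exceeds $1$ for $q\ge4$, and then $\chi(A)<0$. For $q=3$ we get $\chi(A)=224-175=49$. In this case the $\mathrm{GL}_5$-module $(k^5)^{(3)}\otimes\wedge^2k^5$ is irreducible by Steinberg's theorem~\cite[II.3.17]{Ja03}. It maps nontrivially to $H^0(G,E^{(3)}(1))$, so $h^0(A)\ge50$. In all cases, therefore, $\chi(A)<h^0(A)$.

To prove (2) it remains to show that $H^i(M,A)=H^i(G,E^{(q)}(1))$ vanishes for $i\ge3$. Since $E$ has rank two, there is an exact sequence
\[
0\to E^{(p)}\to\Sym^pE\to(\Sym^{p-2}E)(1)\to0 .
\]
It gives $H^i(E^{(p)}(b))=0$ for $i\ge2$ and $b\ge0$, which settles the case of odd $p$. For $p=2$, the filtration $E^{(4)}\subset(\Sym^2E)^{(2)}\subset\Sym^4E$ has successive quotients $\OO_G(2)$ and $E^{(2)}(1)$. So $(\Sym^4E/E^{(4)})(1)$ has no cohomology in degrees at least $2$, and the assertion follows.

For (3), Kempf's theorem gives $H^1(G,T_G)=0$. The direct image of $T_{M/G}$ is $\mathcal{E}nd(E^{(q)})/\OO_G$, and its higher direct images vanish. So it suffices to show that $H^1(G,\mathcal{E}nd(E^{(q)}))=0$.

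Let $U$ be the space of surjections $k^m\to k^2$. It is a $\mathrm{GL}_2$-torsor over $G$, and $E^{(q)}$ is associated with a Frobenius twist $\rho$ of the standard representation. The complement of $U$ in the affine space of matrices has codimension $m-1\ge4$. So $H^0(U,\OO_U)$ is the polynomial ring and $H^1(U,\OO_U)=0$. The Hochschild--Serre spectral sequence gives
\[
H^1(G,\mathcal{E}nd(E^{(q)}))=H^1\big(\mathrm{GL}_2,\,H^0(U,\OO_U)\otimes\mathrm{End}\,\rho\big).
\]
Only the summand on which the center acts trivially contributes, and this is the summand of constant polynomials. The group is therefore $\Ext^1_{\mathrm{GL}_2}(\rho,\rho)$. It vanishes because $\rho$ is irreducible~\cite[II.2.12]{Ja03}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $D\in|A|$ be a smooth connected divisor, so that $N=A|_D$. Since $H^1(\OO_M)=H^2(\OO_M)=0$, Lemma~\ref{totaro}(2) gives $H^1(D,N)\cong H^1(M,A)\neq0$. Choose $\eta\neq0$ and put $X=X_\eta$.

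Both $N$ and $-(K_M+D)=A$ are ample, so $X$ is a $d$-semistable Fano variety. The bundle $\OO_M(-A)$ has degree $-1$ on the fibers over $G$ and hence has no cohomology. Thus $H^1(T^1_X)=H^1(\OO_D)=0$.

Suppose that $X$ is smoothable over $R$, which we may assume complete. Let $M_j$, $a$ and $D'$ be as in Proposition~\ref{ruled}.

If $R$ has characteristic $p$, then $R\cong k[[t]]$. By Lemma~\ref{totaro}(3), $M_a\cong M\times\Spec R_a$. Since $H^1(\OO_M)=0$, the line bundle $\OO(D')$ is the pullback of $\OO_M(A)$. So $D'$ is defined by an element of $H^0(M,A)\otimes R_{a-1}$, and it lifts to $M_a$. This contradicts $\eta\ne0$.

If $R$ has characteristic zero, then $\xi$ and $A$ lift to the $M_j$, because $H^2(\OO_M)=0$. By Grothendieck's existence theorem, $M$ and $\xi$ lift to $R$. The generic fiber is a smooth Fano variety in characteristic zero, and the lift of $\xi$ is nef on it. Kodaira vanishing gives $\chi(\xi)\ge0$, contrary to Lemma~\ref{totaro}(1).
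\end{proof}

\begin{example}
Let $k=\mathbb{C}$. Let $V$ be the blow-up of $\PP^2$ in four general points, and $C$ the strict transform of a smooth conic through them. Then $-(K_V+C)$ is the pullback of a line, so it is nef. Let $\Gamma$ be an elliptic curve, and take
\[
M=V\times\Gamma,\qquad D=C\times\Gamma,\qquad 0\ne\eta\in H^1(D,N)=H^1(\OO_\Gamma).
\]
Then $X_\eta$ is a projective $d$-semistable threefold with nef anticanonical bundle.

Since $H^0(T_V)=H^1(T_V)=H^1(\OO_V)=0$, we have $H^1(T_M)=H^1(T_\Gamma)$. So every infinitesimal deformation of $M$ has the form $V\times\Gamma'$. Since $h^0(N)=1$, every lifting of $D$ in it is a fiber of the map $V\times\Gamma'\to\PP^1$ given by $|C|$. Such fibers lift to all orders. By Proposition~\ref{ruled}, $X_\eta$ is not smoothable.
\end{example}

\end{document}
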